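\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[The minimax constant for low-rank tensors]{Mixing Least-Squares Estimators of a Low-Rank Tensor: the Exact Minimax Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic minimax risk for estimating a tensor of order $d\geq3$, side $p$ and rank $r$ in Gaussian noise. When $r^{d-1}=o(p)$, this risk is equivalent to $\kappa_d\,dpr\,\sigma^2$, with $\kappa_d=\min_{0<q<1}q^{-d}(-\log(1-q)-q)$, for the Tucker rank as well as for the CP rank. It exceeds the count of free parameters by the factor $\kappa_d$, which is about $1.456$ for $d=3$. The bound is attained, without knowledge of the rank, by mixing least-squares estimators with exponential weights. The analysis rests on a non-asymptotic evaluation of the free energy of the mixture.
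\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe a tensor of order $d\geq 3$,
\begin{equation}\label{model}
Y=\mu+\sigma g\in(\R^p)^{\otimes d},
\end{equation}
where $g$ has independent standard Gaussian entries and $\sigma>0$ is known. We want to recover $\mu$ under the assumption that it lies in the set $\T_r$ of tensors of Tucker rank at most $r$. This means that $\mu\in U_1\otimes\cdots\otimes U_d$ for some unknown subspaces $U_i\subset\R^p$ of dimension $r$. The best possible guarantee over a class $\mathcal F$ is the minimax risk
$$R(\mathcal F)=\inf_{\hmu}\ \sup_{\mu\in\mathcal F}\ \E\|\hmu-\mu\|^2 .$$
The set $\T_r$ has dimension $dr(p-r)+r^d$, which is equivalent to $dpr$ when $r^{d-1}=o(p)$.

For matrices, Donoho and Gavish \cite{DG14} asked for the value of the minimax risk, constant included. For square matrices of fixed rank, the shrinkage rule of \cite{GD17} has asymptotic worst-case risk $2pr\sigma^2$, in agreement with the count of parameters. We address the same question for tensors, where two lines of work have given partial answers.

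The first line concerns rates. After the study of the rank-one model by Richard and Montanari \cite{RM14}, Zhang and Xia \cite{ZX18} and Han, Willett and Zhang \cite{HWZ22} identified the rate $(pr+r^d)\sigma^2$. Their upper and lower bounds differ by unspecified factors. The second line is Bayesian. For a given prior, the limit of the mutual information between $\mu$ and $Y$ was computed in rank one by Lesieur {\it et al.}~\cite{LMLKZ17} and Barbier, Macris and Miolane \cite{BMM17}, and in any fixed rank by Chen, Mourrat and Xia \cite{CMX22}. Jagannath, Lopatto and Miolane \cite{JLM20} analysed maximum likelihood for a symmetric rank-one signal, and slowly growing ranks were treated for matrices in \cite{BKR24}. These results are exact, but they concern a prescribed signal distribution with a bounded signal-to-noise ratio. To our knowledge, the minimax constant over $\T_r$ has remained unknown.

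We compute it here. Set
\begin{equation}\label{kappa}
\phi(q)=-\log(1-q)-q\qquad\text{and}\qquad\kappa_d=\min_{0<q<1}\frac{\phi(q)}{q^d},
\end{equation}
so that $\kappa_3\approx1.456$, $\kappa_4\approx1.976$ and $\kappa_5\approx 2.348$. We prove that
$$R(\T_r)=(\kappa_d+o(1))\,dpr\,\sigma^2\qquad\text{whenever } r^{d-1}/p\to0 .$$
No bound on the size or on the conditioning of $\mu$ is assumed. In particular, no estimator of a low-rank tensor achieves the count of parameters.

Our procedure resembles the method of Leung and Barron \cite{LB06}, in the form given by Giraud \cite{G08}, and we use that method to adapt to the rank. Given linear models $\mathcal S_m$ and their least-squares estimators $\hmu_m$, one averages the $\hmu_m$ with weights proportional to $\pi_m\exp(\beta\|\hmu_m\|^2/\sigma^2-L_m)$. The weights form a Gibbs measure, Stein's formula expresses the risk through this measure, and the risk is finally bounded by a free energy. The set $\T_r$ is a union of linear spaces, so the method applies to it. However, the free energy grows like $\log\|\mu\|$, and its value cannot give the minimax constant. We bound the risk by an \emph{increment} of the free energy between two close noise levels. We then evaluate the free energy precisely enough to take this increment, and we maximize the result over all signals.

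Section~\ref{procedure} describes the estimator. Section~\ref{performance} states the risk bounds and explains where $\kappa_d$ comes from. Section~\ref{settings} deals with the CP rank and with an unknown rank. The proofs are in Section~\ref{proofs}.

We write $\|\cdot\|$ for the Euclidean norm of a tensor or a matrix, $\|\cdot\|_\op$ for the operator norm, $\preceq$ for the order on symmetric matrices, and $A\oplus B$ for a block diagonal matrix. The Kullback divergence is denoted by $\KL$. The letter $c$ stands for a positive constant that depends only on $d$ and may change from line to line.

\section{The estimation procedure}\label{procedure}
By rescaling, we may take $\sigma=1$ in the construction and in the proofs. We assume that
$$\rho=r^{d-1}/p\leq1/2,\qquad\text{and we set}\qquad \eps=\rho^{1/25}/4,\quad\tau=1/\rho .$$

\subsection{The estimator}
Fix integers $k\geq0$ and $n\geq r$. To a core $C\in(\R^{k+r})^{\otimes d}$ and a family $V=(V_1,\ldots,V_d)$ of $n\times r$ matrices, we associate the tensor
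$$X(C,V)=\big[(I_k\oplus V_1)\otimes\cdots\otimes(I_k\oplus V_d)\big]\,C\ \in(\R^{k+n})^{\otimes d}.$$
Each mode thus carries $k$ known directions and $r$ unknown ones. Let $\nu$ be the law of $V$ when the $V_i$ are independent and uniform among the matrices with orthonormal columns. For such a $V$ we have $\|X(C,V)\|=\|C\|$.

We first spread the observation over time. Let $Y_t$, $0\leq t\leq1$, be the sum of $tY$ and an independent standard Brownian bridge with values in $(\R^p)^{\otimes d}$. Then $Y_t=t\mu+B_t$, where $B$ is a Brownian motion. This is a version of the sample duplication device of Nemirovski \cite{N00}.

The initial part of the path gives a pilot estimator $\bar\mu$, defined as a (measurably chosen) point of $\T_r$ closest to $Y_\eps/\eps$. In each mode we choose orthonormal coordinates such that $\bar\mu\in(\R^r\times\{0\})^{\otimes d}$. We take $k=r$ and $n=p-r$, and we consider the linear models
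$$\mathcal S_V=\{X(C,V):\ C\in(\R^{2r})^{\otimes d}\},$$
of dimension $(2r)^d$. Write $\Pi_V$ for the orthogonal projector onto $\mathcal S_V$. If $\mu\in U_1\otimes\cdots\otimes U_d$, then $\mu-\bar\mu$ belongs to one of these models: it suffices that the columns of $V_i$ span the projection of $U_i$ on the last $n$ coordinates.

The rest of the path is used for mixing. For $0<s\leq1-\eps$, set $Z_s=Y_{\eps+s}-Y_\eps-s\bar\mu$. Given $\bar\mu$, the tensor $Z_s/s$ is an observation of $\mu-\bar\mu$ with noise variance $1/s$, and its least-squares fit in $\mathcal S_V$ is $\hmu_{V,s}=\Pi_VZ_s/s$. With $\beta_s=s\tau/(2+2s\tau)$, we define
\begin{equation}\label{mixture}
m_s=2\beta_s\int w_s(V)\,\hmu_{V,s}\,d\nu(V),\qquad w_s(V)=\frac{1}{\mathcal Z_s}\exp\big(\beta_s\,s\|\hmu_{V,s}\|^2\big),
\end{equation}
where $\mathcal Z_s$ makes $w_s$ a probability density with respect to $\nu$. Our estimator is
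\begin{equation}\label{estimator}
\hmu=\E\Big[\bar\mu+\frac1\eps\int_{1-2\eps}^{1-\eps}m_s\,ds\ \Big|\ Y\Big],
\end{equation}
where the expectation bears on the bridge only. The average over $s$ plays the same role as the average over sample sizes in progressive mixtures \cite{Y00}.

\subsection{The risk as an increment of free energy}
Let $\I(C)$ be the mutual information between $V\sim\nu$ and $X(C,V)+g$. Up to its sign and an additive term $\|C\|^2/2$, it is the mean logarithm of the partition function of the posterior distribution of $V$.

\begin{proposition}\label{increment}
Let $Z_s=sX+B_s$, where $X=X(C,V)$ for some $V$ with orthonormal columns. For $0<s_1<s_2\leq1$, the mixture \eqref{mixture} satisfies
$$\int_{s_1}^{s_2}\E\|X-m_s\|^2\,ds\leq2\I(\sqrt{s_2}\,C)-2\I(\sqrt{s_1}\,C)+(2r)^d\log(1+\tau)+\frac{\|C\|^2}{\tau}.$$
\end{proposition}

The last two terms are the price for not knowing the core. The proof, in Section~\ref{pincrement}, goes through the mismatched estimation identity of Verd\'u \cite{V10}.

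\section{The performance}\label{performance}

\subsection{The minimax risk}
\begin{theorem}\label{upper}
Let $d\geq3$, $r\geq 1$ and $r^{d-1}\leq p/2$. For every $\mu\in\T_r$, the estimator \eqref{estimator} satisfies
$$\E\|\hmu-\mu\|^2\leq\kappa_d\,dpr\,\sigma^2\Big[1+c\,\big(r^{d-1}/p\big)^{1/25}\Big].$$
\end{theorem}

The matching lower bound holds on a much smaller class. Let $\Od_r\subset\T_r$ be the set of tensors $\lambda\sum_{a=1}^ru_{1a}\otimes\cdots\otimes u_{da}$, where $\lambda\geq0$ and $(u_{i1},\ldots,u_{ir})$ is orthonormal for each $i$.

\begin{theorem}\label{lower}
Let $d\geq3$ and $1\leq r^2\leq p$. Then
$$R(\Od_r)\geq\kappa_d\,dpr\,\sigma^2\Big[1-c\,\big(r^2/p\big)^{1/14}\Big].$$
\end{theorem}

The theorems are proved in Sections~\ref{pupper} and~\ref{plower}. We make three comments.

First, the condition on the rank has the right order. Since $\T_r$ contains a linear space of dimension $r^d$, we have $R(\T_r)\geq r^d\sigma^2$, and the formula fails when $r^{d-1}/p$ is large.

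Second, the least favorable signals are not the strong ones. They have $r$ orthogonal components with $\lambda^2$ just below $\kappa_d\,dp\,\sigma^2$. Under the uniform prior on such signals, the trivial estimator $0$ is asymptotically optimal.

Third, some questions are left open. We do not obtain the constant when $r^{d-1}$ is of order $p$, or when the modes have different sizes. The exponents in the remainder terms are not optimized. We also make no claim on computing time: see \cite{ZX18} for evidence that even the minimax rate is out of reach of fast algorithms.

\subsection{On the constant $\kappa_d$}
For a family $Q=(Q_1,\ldots,Q_d)$ of symmetric $r\times r$ matrices, set
\begin{align*}
H_C(Q)&=\big\langle C,\big[(I_k\oplus Q_1)\otimes\cdots\otimes(I_k\oplus Q_d)\big]C\big\rangle,\\
F_C(Q)&=\frac12\big(\|C\|^2-H_C(Q)\big)+\frac n2\sum_{i=1}^d\tr\phi(Q_i).
\end{align*}
Let $F_C^*$ be the minimum of $F_C$ under the constraints $0\preceq Q_i\prec I$. It is attained, since $\phi(q)\to\infty$ as $q\to1$. One may think of $Q_i$ as the part of $V_i$ that can be recovered, and of $\|C\|^2-H_C(Q)$ as the resulting error.

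\begin{proposition}\label{free}
Assume that $r^2\leq n$. For every $k\geq0$ and every core $C$,
$$0\leq F_C^*-\I(C)\leq c\,nr\Big(1+\frac{\|C\|^2}{nr}\Big)^{3/2}\Big(\frac{r^2}{n}\Big)^{1/7}.$$
\end{proposition}

For fixed $r$, a limit formula of this type is due to Chen, Mourrat and Xia \cite{CMX22}, and we borrow from them the use of joint convexity in the signal-to-noise ratios. The new features are the uniformity in $C$ and the range $r=o(\sqrt n)$. They come from a one-sided control of the overlaps in operator norm, which replaces the usual concentration of their entries \cite{B21}.

The next proposition identifies the worst core.

\begin{proposition}\label{extremal}
Let $d\geq3$. For every $k\geq0$, every core $C$ and every minimizer $Q$ of $F_C$,
$$\|C\|^2-H_C(Q)\leq\kappa_d\,dnr .$$
\end{proposition}

The bound does not involve $k$: known directions cost nothing. This is why the pilot estimator can remove the large part of the signal at no charge. The number $\sqrt{\kappa_d}$ is the critical signal-to-noise ratio of the symmetric rank-one model, in the normalization of \cite{JLM20}. Proposition~\ref{extremal} shows that no interaction between the components of a tensor can hide more energy than $r$ separate components at the critical level.

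\section{Other settings}\label{settings}

\subsection{Tensors of small CP rank}
The sums of $r$ tensors of rank one form a class which contains $\Od_r$ and is contained in $\T_r$. It is therefore covered by the following consequence of Theorems~\ref{upper} and~\ref{lower}.

\begin{corollary}\label{cp}
Fix $d\geq3$ and let $r^{d-1}/p\to0$. For any class $\mathcal F$ with $\Od_r\subset\mathcal F\subset\T_r$, we have $R(\mathcal F)=(\kappa_d+o(1))\,dpr\,\sigma^2$.
\end{corollary}

\subsection{The case of an unknown rank}
Set $\eps_0=1/(2\sqrt p)$. The tensors $Y'=Y_{1-\eps_0}/(1-\eps_0)$ and $Y''=(Y-Y_{1-\eps_0})/\eps_0$ are independent observations of $\mu$, with noise variances $1/(1-\eps_0)$ and $1/\eps_0$. For each $r\geq1$ with $r^{d-1}\leq p/2$, let $\hmu_r$ be the estimator \eqref{estimator} computed from $Y'$, after rescaling to unit variance. We mix once more, now with $\beta=1/4$ as in \cite{LB06}:
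$$\tilde\mu=\sum_rw_r\hmu_r,\qquad w_r\propto\exp\big(-\eps_0\|Y''-\hmu_r\|^2/4\big).$$

\begin{corollary}\label{adaptive}
The estimator $\tilde\mu$ satisfies the bound of Theorem~\ref{upper}, with a larger constant $c$, simultaneously for all $r\geq 1$ such that $r^{d-1}\leq p/2$.
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition~\ref{increment}}\label{pincrement}
Let $\pi$ be the mixture of the laws $\N(0,\tau\Pi_V)$ under $\nu$, and set
$$\Psi(s,z)=\log\int\exp\big(\langle z,x\rangle-s\|x\|^2/2\big)\,d\pi(x).$$
A Gaussian integration within each model shows that $m_s=\nabla\Psi(s,Z_s)$. Differentiating under the integral gives $\partial_s\Psi+\frac12\Delta\Psi=-\frac12\|\nabla\Psi\|^2$. All these derivatives grow at most polynomially in $z$. Since $Z_s$ is distributed as $sX+\sqrt s\,g$, Stein's formula yields
$$\frac{d}{ds}\E\Psi(s,Z_s)=\E\Big[\partial_s\Psi+\langle X,\nabla\Psi\rangle+\frac12\Delta\Psi\Big]=\E\Big[\langle X,m_s\rangle-\frac12\|m_s\|^2\Big].$$
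Let $\pi_s$ be the law of $\sqrt s\,x+g$ when $x\sim\pi$. The function
$$K(s)=\KL\big(\N(\sqrt s\,X,I)\,|\,\pi_s\big)=s\|X\|^2/2-\E\Psi(s,Z_s)$$
therefore satisfies $2K'(s)=\E\|X-m_s\|^2$.

The law $\pi_s$ is invariant under rotations of the last $n$ coordinates of each mode, so $K(s)$ does not depend on $V$. Averaging over $V\sim\nu$, we obtain
$$K(s)=\I(\sqrt s\,C)+\KL(P_s\,|\,\pi_s),$$
where $P_s$ is the mixture of the laws $\N(\sqrt s\,X(C,V),I)$. By joint convexity of the divergence, for $s\leq1$,
$$0\leq2\KL(P_s\,|\,\pi_s)\leq2\KL\big(\N(\sqrt s\,X,I)\,|\,\N(0,I+s\tau\Pi_V)\big)\leq(2r)^d\log(1+\tau)+\frac{\|C\|^2}{\tau}.$$
The proposition follows by integrating $2K'$ from $s_1$ to $s_2$.

\subsection{Preliminary lemmas}
We use the following known facts on Gaussian channels \cite{PP09,RPD18}. Let $\zeta$ be a bounded random vector and $S\succeq0$. Let $J(S)$ be the mutual information between $\zeta$ and $S^{1/2}\zeta+g$, and let $\Phi_S$ be the conditional covariance of $\zeta$ given this observation. Two observations with independent noises and matrices $S$, $S'$ are equivalent to one with matrix $S+S'$, so $\E\Phi_S$ is non-increasing in $S$. Moreover, for $A$ symmetric and $S+\gamma A\succ0$,
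\begin{equation}\label{hessian}
\frac{d}{d\gamma}J(S+\gamma A)=\frac12\E\tr(A\Phi),\qquad\frac{d}{d\gamma}\E\tr(A\Phi)=-\E\tr(A\Phi A\Phi),
\end{equation}
where $\Phi=\Phi_{S+\gamma A}$. Hence $J$ is concave. The integrated forms of \eqref{hessian} and the tangent inequality for $J$ extend to singular matrices by continuity.

We apply this to $\zeta=(X,\xi_1,\ldots,\xi_d)$, where $V\sim\nu$, $X=X(C,V)$ and $\xi_i=\sqrt n\,V_i$. For $s\geq0$ and $r\times r$ matrices $\Gamma_i\succeq0$, the \emph{channel} $(s,\Gamma)$ consists of the observations
$$\sqrt s\,X+g\qquad\text{and}\qquad\xi_i\Gamma_i^{1/2}+g_i,\quad i=1,\ldots,d,$$
with independent noises. We write $J(s,\Gamma)$ for its mutual information, so that $J(1,0)=\I(C)$. We write $\hat X$ and $\hat V_i$ for the posterior means, and we call $Q_i=\E[\hat V_i^{T}\hat V_i]$ the \emph{overlaps} of the channel. They satisfy $0\preceq Q_i\preceq I$ and are non-decreasing in $(s,\Gamma)$. The tangent inequality at $(s,\Gamma)$ reads
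\begin{equation}\label{tangent}
J(s',\Gamma')\leq J(s,\Gamma)+\frac{s'-s}{2}\big(\|C\|^2-\E\|\hat X\|^2\big)+\frac n2\sum_{i=1}^d\tr\big[(\Gamma_i'-\Gamma_i)(I-Q_i)\big].
\end{equation}

\begin{lemma}\label{side}
We have
$$0\leq\frac n2\sum_i\log\det(I+\Gamma_i)-J(0,\Gamma)\leq\frac{r+1}{2}\sum_i\tr\Gamma_i .$$
\end{lemma}
\begin{proof}
The modes are independent, so we treat one of them and drop the index. The entries of $\xi$ are centered and uncorrelated, with variance one. The difference to be bounded is therefore the divergence of the law of $\xi\Gamma^{1/2}+g$ from the Gaussian law of $G\Gamma^{1/2}+g$, where $G$ is a standard Gaussian $n\times r$ matrix.

Couple the two by $\xi=\sqrt n\,G(G^TG)^{-1/2}$. By convexity, the divergence is at most $\frac12\E\|(G-\xi)\Gamma^{1/2}\|^2$. By rotation invariance, this equals $\frac{\tr\Gamma}{2r}\E\|G-\xi\|^2$. Finally $\E\|G-\xi\|^2\leq\E\|G^TG-nI\|^2/n=r(r+1)$.
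\end{proof}

For a symmetric matrix $B$, let $\lambda_+(B)$ be the positive part of its largest eigenvalue.

\begin{lemma}\label{H}
{\rm (i)} If all the $Q_i$ and $Q_i'$ lie between $0$ and $I$, then $0\leq H_C(Q)\leq\|C\|^2$ and
$$H_C(Q')-H_C(Q)\leq\|C\|^2\sum_i\lambda_+(Q_i'-Q_i).$$
{\rm (ii)} Let $Q$ minimize $F_C$, and set $\Gamma_i=Q_i(I-Q_i)^{-1}$. The gradient of $H_C$ in its $i$-th argument at $Q$ is $n\Gamma_i$. If $Q_i'\succeq Q_i$ for all $i$, then
$$H_C(Q')\geq H_C(Q)+n\sum_i\tr\big[\Gamma_i(Q_i'-Q_i)\big].$$
\end{lemma}
\begin{proof}
For (i), change one argument at a time, and use that the eigenvalues of a tensor product are the products of the eigenvalues.

For (ii), fix all the arguments but the $i$-th. Then $H_C$ is affine, with a gradient $nG_i\succeq0$. The strictly convex function $B\mapsto\tr\phi(B)-\tr(G_iB)$ is minimal over $\{B\prec I\}$ at $B=G_i(I+G_i)^{-1}$, because $\phi'(q)=q/(1-q)$. This matrix is non-negative, so it equals $Q_i$, and $G_i=\Gamma_i$. Now expand $H_C(Q')$ by multilinearity in the differences $Q_i'-Q_i$. The terms of order two or more involve tensor products of non-negative matrices, so they are non-negative.
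\end{proof}

\subsection{Proof of Proposition~\ref{free}}
We drop the index $C$ from $H$ and $F$.

\subsubsection{Upper bound on $\I(C)$}
Let $Q^*$ minimize $F$ and set $\Gamma_i=Q_i^*(I-Q_i^*)^{-1}$. Let $Q$ be the overlaps of the channel $(0,\Gamma)$. The best linear estimator of $\xi_i$ has error matrix $n(I+\Gamma_i)^{-1}=n(I-Q_i^*)$, so $Q_i\succeq Q_i^*$. In this channel the modes remain independent given the data, whence $\hat X=X(C,\hat V)$ and $\E\|\hat X\|^2=H(Q)$. By \eqref{tangent} and Lemma~\ref{side},
$$\I(C)\leq\frac n2\sum_i\log\det(I+\Gamma_i)+\frac12\big(\|C\|^2-H(Q)\big)-\frac n2\sum_i\tr\big[\Gamma_i(I-Q_i)\big].$$
By Lemma~\ref{H}(ii), the right-hand side does not decrease if we replace $Q$ by $Q^*$. It then equals $F(Q^*)$, since $I+\Gamma_i=(I-Q_i^*)^{-1}$ and $\Gamma_i(I-Q_i^*)=Q_i^*$.

\subsubsection{Lower bound on $\I(C)$}
Set
$$\eta=(r^2/n)^{1/7}\leq1\qquad\text{and}\qquad b=1+\|C\|^2/(nr).$$
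For $\gamma\geq0$, consider the channel with $s=1$ and all the $\Gamma_i$ equal to $\gamma I$. We call it the channel of level $\gamma$, and we denote its information by $J_\gamma$, its overlaps by $Q(\gamma)$, and its posterior mean by $\hat X_\gamma$. Let $0\leq\gamma\leq\eta$. By \eqref{tangent} at $(1,0)$, we have $J_\gamma\leq\I(C)+dnr\eta/2$.

Put $Q_i^-=(1-\eta)Q_i(\gamma)$ and $\Gamma_i'=Q_i^-(I-Q_i^-)^{-1}$, so that $\tr\Gamma_i'\leq r/\eta$. We apply \eqref{tangent} at level $\gamma$, with $(s',\Gamma')=(0,\Gamma')$. We have
$$\tr\big[(\Gamma_i'-\gamma I)(I-Q_i(\gamma))\big]\leq\tr\big[\Gamma_i'(I-Q_i^-)\big]=\tr Q_i^- ,$$
so Lemma~\ref{side} gives
$$\I(C)\geq\frac12\big(\|C\|^2-\E\|\hat X_\gamma\|^2\big)+\frac n2\sum_i\tr\phi(Q_i^-)-\frac{dr(r+1)}{2\eta}-\frac{dnr\eta}{2}.$$
Now $F(Q^-)\geq F^*$ and $r^2/\eta=n\eta^6$. Moreover $H(Q(\gamma))\leq H(Q^-)+d\eta\|C\|^2$ by Lemma~\ref{H}(i). Therefore
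\begin{equation}\label{reduction}
F^*-\I(C)\leq\frac12\Big[\E\|\hat X_\gamma\|^2-H(Q(\gamma))\Big]+c\,nr\,b\,\eta .
\end{equation}
It remains to bound the average of the bracket over $\gamma\in[0,\eta]$. We do so in three steps. We write $\E_D$ for the conditional expectation given the data $D$ of level $\gamma$, and $q_i=\hat V_i^T\hat V_i$. The $q_i$ are random matrices between $0$ and $I$, and $\|X(C,\hat V)\|^2=H(q)$.

\medskip
{\bf Step 1: from $\|\hat X_\gamma\|^2$ to $H(q)$.} We use the fact that a little side information makes the posterior covariance small; see for instance \cite{E20}. Set $\tilde V_i=V_i-\hat V_i$, and let $\Phi_{ia}$ be the posterior covariance of the $a$-th column of $\xi_i$. Integrating the second identity of \eqref{hessian}, with $A$ the projector on the coordinates of the $\xi_i$, gives
$$\int_0^\eta\sum_{i,a}\E\|\Phi_{ia}\|^2\,d\gamma\leq dnr .$$
Let $V'$ be a conditionally independent copy of $V$ given $D$. Then
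$$\E_D\|\tilde V_i^T\tilde V_i'\|^2=\big\|\E_D[\tilde V_i\tilde V_i^T]\big\|^2=\Big\|\frac1n\sum_a\Phi_{ia}\Big\|^2\leq\frac r{n^2}\sum_a\|\Phi_{ia}\|^2 .$$
The average of $\E\|\tilde V_i^T\tilde V_i'\|^2$ over $\gamma$ is thus at most $dr^2/(n\eta)=d\eta^6$.

Write $X(C,V)-X(C,\hat V)=\sum_iT_i$, where $T_i$ is obtained by applying to $C$ the matrix $I_k\oplus\hat V_l$ in the modes $l<i$, the matrix $0\oplus\tilde V_i$ in mode $i$, and the matrix $I_k\oplus V_l$ in the modes $l>i$. Outside mode $i$, these matrices have operator norm at most one. Hence
$$\|\E_DT_i\|^2=\E_D\langle T_i,T_i'\rangle\leq\|C\|^2\,\E_D\|\tilde V_i^T\tilde V_i'\|_\op .$$
Both $\hat X_\gamma$ and $X(C,\hat V)$ have norm at most $\|C\|$, and their difference is $\sum_i\E_DT_i$. By Jensen's inequality,
\begin{equation}\label{step1}
\frac1\eta\int_0^\eta\Big[\E\|\hat X_\gamma\|^2-\E H(q)\Big]\,d\gamma\leq c\,\|C\|^2\eta^{3/2}.
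\end{equation}

\medskip
{\bf Step 2: from $H(q)$ to $H(Q(\gamma+\eta^2))$.} Fix a mode $i$ and a unit vector $u\in\R^r$. We add to $D$ the observation $O=\eta\,\xi_iu+g'\in\R^n$, with a new noise $g'$. This replaces $\Gamma_i$ by $\gamma I+\eta^2uu^T$. The logarithm of the conditional density of $O$ given $D$, with respect to $\N(0,I)$, is
$$\Lambda_u=\log\int\exp\big(\eta\langle O,\xi_i'u\rangle\big)\,d\mathbb P(V'\,|\,D)-n\eta^2/2 .$$
We need three properties of $\Lambda_u$.

The divergence of a law from $\N(0,I)$ is at least half the squared norm of its mean. Hence
\begin{equation}\label{L1}
\E_D\Lambda_u\geq\frac{n\eta^2}{2}\,u^Tq_iu .
\end{equation}

Next, $\E\Lambda_u$ equals $n\eta^2/2$ minus the information that $O$ adds to $D$. By \eqref{tangent} at the enlarged channel, this information is at least $\frac{n\eta^2}2(1-u^TQ_i^+u)$, where $Q_i^+$ is the overlap of the enlarged channel. Since $Q_i^+\preceq Q_i(\gamma+\eta^2)$, we obtain
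\begin{equation}\label{L2}
\E\Lambda_u\leq\frac{n\eta^2}{2}\,u^TQ_i(\gamma+\eta^2)u .
\end{equation}

Finally, $\Lambda_u$ is a difference of two logarithms of partition functions, whose gradients in the noises are Gibbs averages. For fixed $V$, it is therefore a Lipschitz function of the noises, with a constant $L$ such that
$$L^2\leq4\|C\|^2+4\gamma\,dnr+n\eta^2\leq5d\,nr\,b .$$
By rotation invariance, the conditional law of $\Lambda_u$ given $V$ does not depend on $V$. Gaussian concentration then shows that $\E e^{t(\Lambda_u-\E\Lambda_u)}\leq e^{t^2L^2/2}$ for all $t$. By Jensen's inequality, the same bound holds for $\E_D\Lambda_u-\E\Lambda_u$.

Set $B_i=q_i-Q_i(\gamma+\eta^2)$, so that $\|B_i\|_\op\leq1$. By \eqref{L1} and \eqref{L2},
$$u^TB_iu\leq\frac2{n\eta^2}\big(\E_D\Lambda_u-\E\Lambda_u\big).$$
We take the maximum over an $\eta$-net of the unit sphere of $\R^r$ with at most $(3/\eta)^r$ points. The maximal inequality for sub-Gaussian variables gives
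$$\E\lambda_+(B_i)\leq2\eta+\frac{2L}{n\eta^2}\sqrt{2r\log(4/\eta)}\leq2\eta+c\sqrt b\,\eta^{3/2}\sqrt{\log(4/\eta)}\leq c\sqrt b\,\eta ,$$
where we used $r/\sqrt n=\eta^{7/2}$. By Lemma~\ref{H}(i),
\begin{equation}\label{step2}
\E H(q)\leq H(Q(\gamma+\eta^2))+c\,\|C\|^2\sqrt b\,\eta .
\end{equation}

\medskip
{\bf Step 3: back to level $\gamma$.} By Lemma~\ref{H}(i), the map $\gamma\mapsto H(Q(\gamma))$ is non-decreasing, with values in $[0,\|C\|^2]$. Therefore
\begin{equation}\label{step3}
\frac1\eta\int_0^\eta\Big[H(Q(\gamma+\eta^2))-H(Q(\gamma))\Big]\,d\gamma\leq\eta\|C\|^2 .
\end{equation}
We average \eqref{reduction} over $\gamma$ and use \eqref{step1}, \eqref{step2} and \eqref{step3}. Since $\|C\|^2\leq nr\,b$, we get $F^*-\I(C)\leq c\,nr\,b^{3/2}\eta$, as claimed.

\subsection{Proof of Proposition~\ref{extremal}}
We begin with two remarks on $\phi(q)=\sum_{j\geq2}q^j/j$. Its coefficients are non-negative, so the ratio $q\phi'(q)/\phi(q)$ increases from $2$ to $\infty$ on $(0,1)$. The minimum in \eqref{kappa} is thus attained at the point $t$ where this ratio equals $d$, and
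\begin{equation}\label{ratio}
q\phi'(q)\leq d\,\phi(q)\quad\text{for }0\leq q\leq t,\quad\text{with equality at }q=t .
\end{equation}
Also $\kappa_d\geq\kappa_3>1$, because $\phi(q)/q^3\geq\frac1{2q}+\frac13+\frac q4\geq\frac13+\frac1{\sqrt2}$.

After a rotation of the core in each mode, we may assume that the $Q_i$ are diagonal. Let $q=(q_j)$ be the list of their $dr$ diagonal entries. On diagonal matrices, $H_C/n$ is a polynomial
$$P(q)=\sum_{|A|\leq d}\omega_A\prod_{j\in A}q_j,\qquad\omega_A\geq0,$$
with $nP(\mathbf 1)=\|C\|^2$. We must show that $P(\mathbf 1)-P(q)\leq\kappa_d\,dr$.

We compare $q$ with the point $q'$ defined by $q_j'=\max(q_j,t)$. The minimality of $Q$ and Lemma~\ref{H}(ii) give
\begin{equation}\label{optimal}
P(q')-P(q)\leq\sum_j\big[\phi(q_j')-\phi(q_j)\big]\qquad\text{and}\qquad\partial_jP(q)=\phi'(q_j).
\end{equation}
Fix a set $A$, and write $x=\prod_{j\in A}q_j$ and $x'=\prod_{j\in A}q_j'$. Since $x'\geq\max(x,t^d)$, we have $(x'-x)(t^{-d}-1/x')\geq0$. This is the first inequality in
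$$1-x\leq t^{-d}(x'-x)+x\Big(\frac1{x'}-1\Big)\leq t^{-d}(x'-x)+\frac xd\sum_{j\in A}\big[(q_j')^{-d}-1\big].$$
The second one is the inequality of arithmetic and geometric means, with $d-|A|$ additional factors equal to one. We multiply by $\omega_A$, sum over $A$ and apply \eqref{optimal}. We obtain $P(\mathbf 1)-P(q)\leq\sum_j\psi(q_j)$, where
$$\psi(y)=t^{-d}\big[\phi(y')-\phi(y)\big]+\frac{y\phi'(y)}{d}\big[(y')^{-d}-1\big],\qquad y'=\max(y,t).$$

For $y\leq t$, inequality \eqref{ratio} gives
$$\psi(y)\leq\kappa_d-t^{-d}\phi(y)+(t^{-d}-1)\phi(y)\leq\kappa_d .$$
For $y\geq t$, we have $\psi(y)=\frac1d\sum_{l=2-d}^{1}y^{l}$. This function is convex on $[t,1]$, it is at most $\kappa_d$ at $t$ by the previous case, and it equals $1$ at $y=1$. Hence $\psi\leq\kappa_d$ everywhere, and the proof is complete.

\subsection{Proof of Theorem~\ref{upper}}\label{pupper}
We first control the pilot estimator. We have $Y_\eps/\eps=\mu+\eps^{-1/2}g$ for a standard Gaussian tensor $g$, and $\mu-\bar\mu\in\T_{2r}$. The definition of $\bar\mu$ thus gives $\|\mu-\bar\mu\|\leq2\eps^{-1/2}\,\Xi$, with
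$$\Xi=\sup\big\langle g,(W_1\otimes\cdots\otimes W_d)C'\big\rangle .$$
The supremum is over $\|C'\|\leq1$ and over the $p\times2r$ matrices with $\|W_i\|_\op\leq1$. Take a net of mesh $1/(2d+2)$ in each of these $d+1$ unit balls. By multilinearity, $\Xi$ is at most twice the maximum over the product of the nets. This product has at most $(4d+5)^{(2r)^d+2dpr}$ points, and each of them gives a centered Gaussian variable of variance at most one. As $r^d\leq pr$, we conclude that
\begin{equation}\label{pilot}
\E\|\mu-\bar\mu\|^3\leq c\,(pr/\eps)^{3/2}.
\end{equation}

We now condition on the path up to time $\eps$. Then $\mu-\bar\mu=X(C,V)$ for some fixed $C$ and $V$, with $\|C\|=\|\mu-\bar\mu\|$, and $Z_s$ is as in Proposition~\ref{increment}. Note that $n\geq p/2\geq r^2$ and $r^2/n\leq2\rho$.

Set $s_1=1-2\eps$ and $s_2=1-\eps$. Let $Q$ minimize $F_{\sqrt{s_1}C}$, and let $E(C)$ denote the error bound of Proposition~\ref{free} for the core $C$. It also bounds the error for $\sqrt{s_1}\,C$. Propositions~\ref{free} and~\ref{extremal} give
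\begin{align*}
\I(\sqrt{s_2}\,C)-\I(\sqrt{s_1}\,C)&\leq F_{\sqrt{s_2}C}(Q)-F_{\sqrt{s_1}C}(Q)+E(C)\\
&=\frac\eps2\big(\|C\|^2-H_C(Q)\big)+E(C)\ \leq\ \frac{\eps\,\kappa_d\,dnr}{2s_1}+E(C).
\end{align*}
We insert this in Proposition~\ref{increment} and remove the conditioning. By Jensen's inequality,
$$\E\|\hmu-\mu\|^2\leq\frac{\kappa_d\,dpr}{1-2\eps}+\frac1\eps\,\E\Big[2E(C)+(2r)^d\log(1+\tau)+\frac{\|C\|^2}\tau\Big].$$
By \eqref{pilot}, the second term is at most
$$c\,pr\Big[\eps^{-5/2}\rho^{1/7}+\eps^{-1}\rho\log(1+1/\rho)+\eps^{-2}\rho\Big].$$
With $\eps=\rho^{1/25}/4$, each of the three terms in the bracket is at most $c\,\eps$; for the first one, note that $1/7>7/50$. Since $\eps\leq1/4$, the theorem follows.

\subsection{Proof of Theorem~\ref{lower}}\label{plower}
Take $k=0$, $n=p$ and $C=\lambda\sum_{a=1}^re_a^{\otimes d}$, with $\lambda^2=\kappa_d\,dp$. Then $X(C,V)\in\Od_r$ and $\|C\|^2=\kappa_d\,dpr$.

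For a matrix $B\succeq0$ we have
$$\sum_{a,a'}|B_{aa'}|^d\leq\sum_a\big[(B^2)_{aa}\big]^{d/2}\leq\tr B^d,$$
the last step by Jensen's inequality. By the inequality of arithmetic and geometric means and the definition of $\kappa_d$,
$$H_C(Q)=\lambda^2\sum_{a,a'}\prod_{i}(Q_i)_{aa'}\leq\frac{\lambda^2}{d}\sum_i\tr Q_i^d\leq p\sum_i\tr\phi(Q_i).$$
Thus $F_C^*=\|C\|^2/2$. With $\eta=(r^2/p)^{1/7}$, Proposition~\ref{free} gives $\I(C)\geq(1-c\eta)\|C\|^2/2$.

Set $s=1-\sqrt\eta$, and let $M$ be the Bayes risk for estimating $X=X(C,V)$ from $\sqrt s\,X+g$ when $V\sim\nu$. Two applications of \eqref{tangent}, at $(s,0)$ and at $(0,0)$, give
$$\I(C)\leq J(s,0)+\frac{1-s}2\,M\leq\frac s2\|C\|^2+\frac{1-s}{2}\,M .$$
Hence $M\geq(1-c\sqrt\eta)\|C\|^2$. The tensor $\mu=\sqrt s\,X$ belongs to $\Od_r$, and its Bayes risk in the model \eqref{model} is $sM$. Therefore $R(\Od_r)\geq sM\geq(1-c\sqrt\eta)\,\kappa_d\,dpr$.

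\subsection{Proof of Corollary~\ref{adaptive}}
We condition on $Y'$, so that the $\hmu_r$ are fixed vectors, and we argue as in \cite{LB06,DT08}. The divergence of $\tilde\mu$ as a function of $Y''$ is $\frac{\eps_0}2\sum_lw_l\|\hmu_l-\tilde\mu\|^2$. Stein's unbiased estimate of its risk is thus
$$\|Y''-\tilde\mu\|^2+\sum_lw_l\|\hmu_l-\tilde\mu\|^2-\frac{p^d}{\eps_0}=\sum_lw_l\|Y''-\hmu_l\|^2-\frac{p^d}{\eps_0}.$$
There are at most $p$ values of $l$. By the Gibbs variational principle, the last sum is at most $\|Y''-\hmu_r\|^2+4\eps_0^{-1}\log p$ for every $r$. Taking expectations,
$$\E\|\tilde\mu-\mu\|^2\leq\E\|\hmu_r-\mu\|^2+8\sqrt p\,\log p .$$
We apply Theorem~\ref{upper} with $\sigma^2=1/(1-\eps_0)$. The additional relative error is at most $c\,p^{-1/2}\log p$, which is at most $c\,\rho^{1/25}$ because $\rho\geq1/p$.

\end{document}
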